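\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{prp}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Weighted Diagrams and the Embedding of Transverse Links in Virtual Transverse Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hugelmeyer's conjecture that distinct transverse knots remain distinct as virtual transverse knots. The result holds for links, and it remains true if we allow every move of Kamada's virtual Markov theorem that preserves the self-linking number. The proof rests on two general results. One extends Kuperberg's uniqueness theorem to every system of local moves that lifts to covering spaces. The other is a Reidemeister theorem which presents transverse links by ordinary link diagrams with integer weights. We also prove Hugelmeyer's conjecture that negative stabilization of virtual transverse knots is not unique, and we show that arbitrarily many virtual transverse knots can share all of their finite type invariants.
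\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that transverse knot theory survives the introduction of virtual crossings. By the transverse Markov theorem \cite{OS,Wr}, transverse links in the standard contact $3$-sphere are braids modulo conjugation and positive stabilization. In \cite{Hu}, Hugelmeyer imposed the same two moves on virtual braids, called the resulting objects \emph{virtual transverse knots}, and proposed them as a test of what a finite type theory can detect. He conjectured that distinct transverse knots stay distinct \cite[Conjecture 2]{Hu}. The usual proofs of the corresponding fact for topological knots \cite{GPV,Ku} use the topology of the complement, which does not see the contact structure, and he was unable to separate any two transverse knots with the same classical invariants. We will prove the conjecture for all links. We will even allow the virtual exchange moves of \cite{Ka}, which can only make the equivalence relation coarser.

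The first step is a theorem about local moves in general. In \cite{Ku}, it was shown that a virtual link has a unique irreducible representative on a surface. Versions for flat links and for Legendrian links in $ST^*F$ were proven in \cite{IMN} and \cite{CS}. We will prove such a theorem for every system of moves that lifts to covering spaces. The closest earlier argument is that of Chernov and Sadykov \cite{CS}, and the idea of lifting an isotopy to the cover associated to a subsurface is theirs. We take the fibre product of two such covers, which makes the argument independent of the moves and lets the surfaces carry spin structures. Erasing crossings by passing to a cover is also the mechanism of parity projection \cite{Ma,BR}.

This reduces the conjecture to a question about diagrams on a sphere, but these diagrams need not be closed braids. The second step is to give them a contact meaning. We introduce \emph{odd diagrams}, which are oriented link diagrams with integer weights that are odd and positive on every simple directed cycle. We prove that each one determines a transverse link, and that transverse links are exactly odd diagrams modulo weighted Reidemeister moves. Here we use Giroux's convex surfaces \cite{Gi}, and we encode dividing curves by spanning trees with prescribed degrees, as K\'alm\'an and Mathews did for Seifert surface complements \cite{KM}. Related questions about planar Legendrian graphs were studied in \cite{LO}.

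We obtain two further results. Arbitrarily many virtual transverse knots can have the same finite type invariants of every rank, and negative stabilization of virtual transverse knots is not unique, as predicted by \cite[Conjecture 4]{Hu}. We do not address the other two conjectures of \cite{Hu}.

\section{Hereditary theories and irreducible surfaces}

By a \emph{surface} we mean a closed oriented surface, possibly disconnected, with finitely many punctures. Recall that a connected oriented $2$-manifold without boundary has this form exactly when its fundamental group is finitely generated.

We treat two settings at once. In the first, surfaces have no further structure. In the second, every surface $F$ has a spin structure, which we regard as a class $\omega\in H^1(UF;\Z/2)$ that is nonzero on the fibres of the bundle $UF$ of tangent directions. Open subsets and covering spaces carry the induced structure, and isomorphisms are diffeomorphisms that preserve the orientation and the structure. We write $\widehat F$ for the result of filling in every puncture over which the structure extends. Such an extension is unique.

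\begin{dfn}
A \emph{diagram} on $F$ is a generic immersion of a closed oriented $1$-manifold, with a choice of upper branch at each crossing, and with finitely many labeled points, called \emph{beads}, away from the crossings. A \emph{local move} is a pair of diagrams of arcs in a disk which agree near the boundary and join the same pairs of boundary points. It may be applied in either direction, in any disk embedded in $F$ with the correct orientation.

If $E\to F$ is a covering map, a \emph{lift} of a diagram is a lift of its immersion. The beads are lifted along with it, and a crossing survives when its two branches lie on the same sheet. A local move is a homotopy supported in a disk, so it takes lifts to lifts.
\end{dfn}

\begin{dfn}
A \emph{theory} consists of a set of local moves and a class of \emph{admissible} diagrams. Admissibility must depend only on the isomorphism class of a small neighborhood of the diagram. Two admissible diagrams are \emph{equivalent on $F$} if they are joined by isotopies and moves on $F$, through admissible diagrams. The theory is \emph{hereditary} if the following hold for every covering map of surfaces $E\to F$.
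\begin{itemize}
\item[1)] Every lift of an admissible diagram is admissible.
\item[2)] If two admissible diagrams differ by a move, then corresponding lifts are equivalent on $E$.
\end{itemize}
\end{dfn}

\begin{exm}\label{brunnian}
Call a move \emph{Brunnian} if its two sides become isotopic rel boundary when any one strand is deleted. For Brunnian moves, (2) follows from (1). Either all of the strands lift to one sheet, where we see the same move, or we see an isotopy in every sheet. Reidemeister moves of all orientations, crossing changes, and delta moves are Brunnian. Hence any collection of these moves defines a hereditary theory in which all diagrams are admissible.
\end{exm}

\begin{dfn}
\emph{Stable equivalence} of pairs $(F,D)$, with $D$ admissible, is generated by isomorphism, equivalence on $F$, and replacing $F$ by an open subsurface containing $D$.

A pair is \emph{full} if $F=\widehat F$ and every component of $F$ meets $D$. We identify full pairs that differ by isomorphism and equivalence on the surface. A \emph{reduction} of a full pair $(F,D)$ is a pair $(\widehat P,D')$, where $D'$ is equivalent to $D$ on $F$, and $P\supset D'$ is the interior of a compact subsurface of $F$, each of whose components meets $D'$. A full pair is \emph{irreducible} if it is its only reduction.
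\end{dfn}

\begin{thm}\label{unique}
In a hereditary theory, every stable equivalence class contains exactly one irreducible pair. It can be reached from any full pair in the class by a sequence of reductions.
\end{thm}

For the Reidemeister moves, this is Kuperberg's theorem. Before giving the proof, we need one fact about surfaces. Say that an open set $P\subseteq E$ \emph{carries} $E$ if the inclusion is bijective on $\pi_0$ and surjective on $\pi_1$ for each component.

\begin{lem}\label{carry}
Let $P$ be the interior of a compact subsurface of a surface $E$. If $P$ carries $E$, then there is an isomorphism $\widehat P\to\widehat E$ that is the identity on any given compact subset of $P$.
\end{lem}

\begin{proof}
We may assume $E$ is connected. Let $W$ be a component of $E\setminus P$. It has only one boundary circle, since otherwise some loop would cross one of its boundary circles exactly once, and could not be homotoped into $P$. The collapsing map $E\to W/\partial W$ is surjective on $\pi_1$ and kills $\pi_1P$. Thus $W/\partial W$ is simply connected, and $W$ is a disk or a once-punctured disk. The inclusion of $P$ is therefore isotopic, through embeddings fixing the given compact set, to a diffeomorphism onto $E$ minus finitely many points.
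\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}.]
First we show that reductions terminate. Passing from $F$ to $\widehat P$ cannot decrease the number of components, and this number is bounded by the number of curves in the diagram. If it stays the same, the total genus cannot increase. If the genus also stays the same, then $F\setminus P$ is a union of punctured or unpunctured disks, so the number of punctures cannot increase. If this too stays the same, then each of the disks has at most one puncture, and the reduction is trivial by Lemma \ref{carry}.

Next, let $(\widehat P_1,D_1)$ and $(\widehat P_2,D_2)$ be two reductions of $(F,D)$. We will find a common reduction. For each component of $P_i$, take the connected cover corresponding to the image of its fundamental group, and let $E_i\to F$ be the disjoint union of these covers. Then $P_i$ lifts to a subsurface that carries $E_i$, so $(\widehat P_i,D_i)=(\widehat E_i,D_i)$ by Lemma \ref{carry}.

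Choose a sequence of isotopies and moves from $D_1$ to $D_2$ on $F$. Lift it to $E_1$ starting from $D_1\subset P_1$, and lift it backwards to $E_2$ starting from $D_2\subset P_2$. Together these give a lift to $E_1\times_FE_2$. Let $E$ be the union of the finitely many components that meet this lift. The fundamental group of each component is an intersection of two finitely generated subgroups of the fundamental group of a surface. Such an intersection is finitely generated \cite{Ho,Gr}, so $E$ is a surface in our sense. We use superscripts to denote the lifts. Since the theory is hereditary,
$$(\widehat P_1,D_1)=(\widehat E_1,D_2^{E_1}),\qquad(\widehat P_2,D_2)=(\widehat E_2,D_1^{E_2}),\qquad(\widehat E,D_1^E)=(\widehat E,D_2^E).$$

Let $U\subseteq E$ be the preimage of $P_2\subseteq E_2$. It contains $D_2^E$, and it carries $E$ because $P_2$ carries $E_2$. The projection $U\to E_1$ is an open embedding, because $P_2\to F$ is injective. By finite generation, we can find a compact subsurface of $U$ whose interior $P$ contains $D_2^E$ and still carries $E$. Regarding $P$ as a subset of $E_1$, we see that $(\widehat E,D_2^E)=(\widehat P,D_2^E)$ is a reduction of $(\widehat P_1,D_1)$. By symmetry, the same pair is a reduction of $(\widehat P_2,D_2)$.

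By induction along reductions, every full pair now leads to exactly one irreducible pair. An arbitrary pair determines a full one by discarding empty components and filling in punctures. If $D\subset F'\subseteq F$, the two resulting full pairs have a common reduction, given by a regular neighborhood of $D$. Thus the irreducible pair depends only on the stable equivalence class.
\end{proof}

\begin{exm}\label{spheres}
Every reduction of a pair on a union of spheres is again on a union of spheres, since each boundary circle of a component of $P$ can be capped by a disk in the original sphere. In particular, a knot diagram on $S^2$ is irreducible. So in any hereditary theory, two stably equivalent knot diagrams on $S^2$ are already equivalent on $S^2$.
\end{exm}

\section{Virtual transverse links and weighted diagrams}

The virtual braid group $\text{VB}_n$ is generated by the classical braid group, with generators $\sigma_i$, and the symmetric group, with generators $v_i$, subject to $v_i\sigma_{i+1}v_i=v_{i+1}\sigma_iv_{i+1}$ and $\sigma_iv_j=v_j\sigma_i$ for $|i-j|>1$. We number the positions from left to right, facing along the strands. For $b,b'\in\text{VB}_n$, the \emph{positive right stabilization} and the \emph{right virtual exchange move} are
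$$b\;\leftrightarrow\;b\sigma_n,\qquad\qquad b\sigma_n^{-1}b'\sigma_n\;\leftrightarrow\;bv_nb'v_n,$$
where a new strand has been added on the right. The left versions are defined by adding the new strand on the left.

\begin{dfn}
A \emph{virtual transverse link} is a virtual braid modulo conjugation and positive right stabilization. Those with one component form the set $VTK$ of \cite{Hu}. A \emph{coarse virtual transverse link} is a virtual braid modulo conjugation, both positive stabilizations, and both virtual exchange moves.
\end{dfn}

The only moves of Kamada's Markov theorem \cite{Ka} that we have left out are the negative and virtual stabilizations $b\leftrightarrow b\sigma_n^{-1}$ and $b\leftrightarrow bv_n$. Each of these changes the self-linking number $sl$, which is the exponent sum of the $\sigma_i$ minus the number of strands. Our main result is the following.

\begin{thm}\label{main}
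If two classical braids represent the same coarse virtual transverse link, then their closures are transversely isotopic. In particular, transverse links embed in virtual transverse links.
\end{thm}

This has an immediate consequence for $U_n(VTK)$, the universal group of rank $n$ finite type invariants defined in \cite{Hu}.

\begin{thm}\label{fibres}
For every $N$, there are $N$ distinct virtual transverse knots which represent the same element of $U_n(VTK)$ for every $n$.
\end{thm}

\begin{proof}
The twist knot $K_{-4N}$ has $N$ distinct transverse representatives of maximal self-linking number \cite{ENV}. They are distinct in $VTK$ by Theorem \ref{main}. By \cite[Proposition 2]{Hu}, the class of a classical transverse knot in $U_n(VTK)$ depends only on its knot type and self-linking number.
\end{proof}

A \emph{negative stabilization} of a virtual transverse knot is the class of $b\sigma_n^{-1}$, for any representative $b\in\text{VB}_n$.

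\begin{thm}\label{negative}
Every classical transverse knot with $sl\neq-1$ has two negative stabilizations that are distinct in $VTK$.
\end{thm}

To prove Theorems \ref{main} and \ref{negative}, we will translate braids into a hereditary theory on spin surfaces.

\begin{dfn}
A \emph{weighted diagram} is a diagram $D$ whose beads are labeled by integers. Its image is a directed graph $G$, and adding up the labels along cycles defines its \emph{weight} $\phi\in H^1(G;\Z)$. The weight is \emph{positive} if it is positive on every directed cycle of $G$. Directed cycles are allowed to turn at crossings.

The tangent directions define a section $G\to UF$, if near each crossing we bend them to point between the two outgoing edges. Let $\omega_D\in H^1(G;\Z/2)$ be the pullback of the spin structure. We say $D$ is \emph{admissible} if $\phi$ is positive and $\phi\equiv\omega_D\pmod 2$. An \emph{odd diagram} is an admissible weighted diagram on $S^2$.
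\end{dfn}

Any $1$-cycle of $G$ becomes nonnegative when we add a large multiple of the sum of all edges, and a nonnegative cycle is a sum of simple directed cycles. So the simple directed cycles generate $H_1(G)$. It follows that a weighted diagram on $S^2$ is odd exactly when every simple directed cycle has odd positive weight.

\begin{dfn}
The \emph{weighted moves} are the following local moves.
\begin{itemize}
\item[0)] Merge two adjacent beads by adding their labels, delete a bead labeled $0$, or move two beads with equal labels from the two incoming edges of a crossing to the two outgoing edges.
\item[1)] Add a positive kink on the left or right of a strand, with a new bead labeled $1$ on its loop.
\item[2)] Apply one of the relations $\sigma_1^{\pm1}\sigma_1^{\mp1}=1$ and $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ in a disk without beads.
\item[3)] Apply a second Reidemeister move to two oppositely directed strands, in a disk with a single bead. This bead is labeled $1$, and it ends up on the bigon.
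\end{itemize}
The \emph{coarse theory} allows all of these. The \emph{fine theory} allows moves 0 and 2 and the right kinks.
\end{dfn}

Two arrangements of beads differ by moves of type 0 exactly when they have the same weight, so we will often specify only $\phi$. All of the weighted moves are Brunnian. A directed cycle in a lift projects to a closed directed path, and both $\phi$ and $\omega_D$ pull back. Therefore both theories are hereditary, by Example \ref{brunnian}.

A virtual braid word determines a weighted diagram on a ribbon surface. We close it up, put a bead labeled $1$ on each closing arc, and let the ribbons miss each other at virtual crossings. The weight is the winding number, so it is positive. On a ribbon surface, $\omega\mapsto\omega_D$ is a bijection, so exactly one spin structure makes this diagram admissible. Similar descriptions of closed braids appear in \cite{Mo} and in the numbered chord diagrams of \cite{Hu}.

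\begin{prp}\label{dictionary}
This construction identifies virtual transverse links with stable equivalence classes in the fine theory, and coarse virtual transverse links with those in the coarse theory. Hence each of them has a unique irreducible representative.
\end{prp}

\begin{proof}
First we observe that any move of type 1, 2, or 3 between positive diagrams on ribbon surfaces takes place on a single spin surface. Take a side of the move that has a monogon, bigon, or triangle, and glue in that face. Its boundary has weight $1$ for types 1 and 3, and weight $0$ for type 2. These are the values of $\omega_D$ in the plane, so the spin structure extends over the face. The congruence $\phi\equiv\omega_D$ survives the move, because each cycle of the new diagram can be completed inside the disk to a cycle of the old one with the same weight and the same rotation number. Thus stable equivalence classes are just positive diagrams on ribbon surfaces, modulo the moves.

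Far commutations and relations involving the $v_i$ do not change the diagram of a word, and cyclic permutations only move the beads. The remaining relations are moves of type 2. Stabilizations are moves of type 1. Exchange moves are moves of type 3, with the bigon in the outermost position. So the construction is well defined on equivalence classes.

Conversely, a positive weight is represented by a real cochain that is positive on every edge. To see this, subtract a small $\epsilon$ from the weight of each edge, so that there are still no negative directed cycles. Use shortest path distances from a vertex in each component as a potential to make all edges nonnegative, and then add $\epsilon$ back. We obtain a map
$$\theta:G\to\R/\Z$$
which represents $\phi$ and increases along every edge. Cutting at a generic value of $\theta$ and listing the crossings in order gives a virtual braid. It is well defined up to conjugation, since a conjugate of $\sigma_1^{\pm1}$ by a permutation depends only on the ordered pair of strands that cross. Any two choices of $\theta$ are joined by linear interpolation, along which the list changes only by cyclic permutations and by commuting disjoint crossings.

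For a move of type 1 or 3, the loop or bigon has weight $1$, so we can keep it in the outermost position on its side. The move is then a stabilization or an exchange move. For a move of type 2, collapse its disk to a vertex. The weight stays positive, because on a side of the move that has crossings, every incoming end has a directed path to every outgoing end. Choosing $\theta$ on the collapsed graph exhibits the move as a braid relation.
\end{proof}

The other ingredient is the following Reidemeister theorem, whose proof occupies the next section. The \emph{split union} of transverse links is formed by placing them in disjoint Darboux balls.

\begin{thm}\label{reid}
Every odd diagram $D$ determines a transverse link $T(D)$ in the standard $S^3$, with the following properties.
\begin{itemize}
\item[1)] If $D$ is the closure of a classical braid, weighted by winding number, then $T(D)$ is its transverse closure.
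\item[2)] $T(D)$ is the split union of the links $T(D_i)$, where the $D_i$ are the connected components of the graph of $D$.
\item[3)] $T(D)=T(D')$ if and only if $D$ and $D'$ are related by isotopies and weighted moves on $S^2$, through odd diagrams.
\end{itemize}
\end{thm}

\begin{exm}
The self-linking number of $T(D)$ is the writhe of $D$ minus the sum of its labels, since this holds for closed braids and is preserved by the moves. A round circle with one bead labeled $2j+1$ is therefore an unknot with $sl=-2j-1$. The theorem also shows that a coarse virtual transverse link is classical exactly when its irreducible surface is a union of spheres.
\end{exm}

\begin{proof}[Proof of Theorem \ref{main}.]
The two closures are odd diagrams on $S^2$, and they are stably equivalent in the coarse theory by Proposition \ref{dictionary}. By Theorem \ref{unique}, they can be reduced to the same pair. By Example \ref{spheres}, every pair along the way lies on a union of spheres. Extend $T$ to such pairs by split union. A reduction consists of weighted moves, followed by a redistribution of the connected components of the diagram among spheres. Neither step changes $T$, by parts (3) and (2) of Theorem \ref{reid}. Part (1) now shows that the two transverse closures agree.
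\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}.]
Represent the knot by a classical braid $b$ on $n\geq2$ strands, and let $\rho\in\text{VB}_n$ be the transposition of positions $1$ and $n$. We compare
$$x=b\sigma_n^{-1}\qquad\text{and}\qquad y=\rho b\rho^{-1}\sigma_n^{-1}.$$
Their diagrams are obtained from the closure of $b$ by adding a negative right kink of weight $1$, to the last Seifert circle for $x$ and to the first for $y$. Both are odd diagrams. If $x=y$ in $VTK$, then they are equivalent on $S^2$ in the fine theory, by Proposition \ref{dictionary} and Example \ref{spheres}.

Each Seifert circle on $S^2$ bounds a disk on its right. Call a diagram \emph{rooted} if the right-hand disk of one Seifert circle $C$ contains all of the other right-hand disks, and call the maximal ones among these other disks the \emph{branches}. Each crossing joins a left circle to a right circle, and the right circle is never $C$. For a branch $B$, let $\lambda(B)$ be the sum of the signs of the crossings whose right circle lies in $B$, minus the number of circles in $B$, including $\partial B$.

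We claim that moves of the fine theory preserve rootedness and the number of branches with $\lambda\neq0$. Moves of type 2 do not change the Seifert circles up to isotopy. A second Reidemeister move adds two crossings of opposite sign with the same right circle. In a third Reidemeister move, the middle circle is not $C$, and the rightmost circle lies in its right-hand disk, so all three crossings count toward one branch both before and after. A positive right kink adds one circle with an empty right-hand disk, and one positive crossing with this right circle. It either joins a branch without changing $\lambda$, or forms a new branch with $\lambda=0$. The same descriptions apply to the inverse moves, which proves the claim.

Both $x$ and $y$ are rooted at the first Seifert circle. The diagram $x$ has only one branch, while $y$ has two, with $\lambda=sl(b)+1$ and $\lambda=-2$. Since $sl(b)\neq-1$, they are not equivalent.
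\end{proof}

\section{Odd diagrams and contact structures}

In this section, we prove Theorem \ref{reid}. The plan is to make an odd diagram transverse to a contact structure on $S^2\times\R$ whose dividing curve bounds a disk $R$. The weight tells us how $R$ should meet the diagram. We show that a suitable disk exists, that the resulting link does not depend on the disk, and that it does not change under the moves. Finally, we show that every odd diagram can be braided.

All contact structures are positive and cooriented, and all contact maps preserve coorientations. We use two consequences of Eliashberg's classification theorems.
\begin{itemize}
\item[E1)] Any two contact embeddings of a compact contact $3$-ball in the standard $S^3$ differ by a contact isotopy of $S^3$. This follows from the uniqueness of the tight structure on a ball with a given boundary germ, and the connectedness of the contactomorphism group of $S^3$ \cite{El1}.
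\item[E2)] Every tight contact structure on $\R^3$ is standard \cite{El2}. Hence transverse links lying in disjoint balls of $S^3$ form a split union, as each can be shrunk inside its own ball.
\end{itemize}

\begin{dfn}
A \emph{contact pair} consists of a function $u$ and a $1$-form $\beta$ on $S^2$, such that $0$ is a regular value of $u$, the set $\{u\geq0\}$ is a disk, and
$$Q_u(\beta)=u\,d\beta+\beta\wedge du>0.$$
\end{dfn}

The inequality says that $u\,dz+\beta$ is a contact form on $S^2\times\R$, as in \cite{Gi}. Note that $Q_u$ is linear, and that $Q_{ru}(r\beta)=r^2Q_u(\beta)$ for any positive function $r$. Any two contact pairs are therefore joined by a path: we isotope one disk to the other, rescale, and interpolate. The Moser vector field of such a path is invariant under translation in $z$, so it is complete, and Gray's theorem applies. One contact pair comes from the standard $\R^3\setminus\{0\}$, with $\partial_z$ generating the contact dilations. Thus all of these contact manifolds embed in $S^3$. A link in $S^2\times\R$ lies in a ball, so by (E1) a transverse link there determines a transverse link type in $S^3$. This type is constant in families of pairs and transverse links.

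\begin{dfn}
Let $D$ be a diagram on $S^2$ with immersion $\gamma$, and let $R\subset S^2$ be a closed disk. A \emph{realization} of $(D,R)$ is a contact pair $(u,\beta)$ with $\{u\geq0\}=R$, together with a function $z$ on the domain of $\gamma$ which is larger on the upper branch of each crossing and satisfies
$$(u\circ\gamma)\,dz+\gamma^*\beta>0.$$
\end{dfn}

The curve $(\gamma,z)$ is then a transverse link. The disk determines $u$ up to rescaling, and for fixed $u$ the conditions on $(\beta,z)$ are convex. So if realizations exist, they all give the same transverse link, which we call $T(D,R)$.

\begin{dfn}
A \emph{flow graph} is a directed graph $G\subset S^2$ such that at each vertex the incoming edges are consecutive, and there are equally many incoming and outgoing edges, at least one of each. Each vertex then has a \emph{left corner} and a \emph{right corner}, where an incoming edge is adjacent to an outgoing one. A class $\phi\in H^1(G;\Z)$ is an \emph{odd weight} if it is odd and positive on every simple directed cycle.

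For a simple directed cycle $c$, let $L_c$ be the closed disk on its left. A closed disk $R$, whose boundary avoids the vertices and is transverse to the edges, \emph{represents} $\phi$ if
$$\phi(c)=2\chi(L_c\cap R)-1$$
for every simple directed cycle $c$.
\end{dfn}

The graph of a diagram is a flow graph, once we put a vertex on each circle without crossings. We make two observations that will be used repeatedly.

First, there is a symmetry which we call \emph{turning over}. We reflect $S^2$, switch all crossings, negate $u$ and $z$, and replace $R$ by the complementary disk. This exchanges left and right, and it preserves signs of crossings and transverse link types. It also preserves the condition that $R$ represents $\phi$, because the intersection of two disks in $S^2$ with transverse boundaries has the same Euler characteristic as the intersection of the complementary disks.

Second, call a set $A$ of faces \emph{left-closed} if it contains the left face of an edge whenever it contains the right face. At any vertex, the corners in $A$ are then all of the corners, none of them, or an interval containing the left corner. Thus the closure $\overline A$ is a subsurface bounded by disjoint simple directed cycles, each with $A$ on its left. The symmetric statement holds for \emph{right-closed} sets.

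We begin by constructing realizations. An \emph{escape arc} for $R$ is an embedded arc which starts inside $R$, ends outside $R$, and crosses $\partial R$ once, transversely. It is \emph{compatible} with a diagram if it meets the diagram only by crossing strands transversely from their left to their right.

\begin{lem}\label{arcs}
Let $R=\{u\geq0\}$ and let $a$ be an escape arc. There is a $1$-form $\eta_a$, supported arbitrarily close to $a$, with $Q_u(\eta_a)\geq0$ everywhere and $Q_u(\eta_a)>0$ along $a$. If $a$ is compatible with $\gamma$, we can also arrange that $\gamma^*\eta_a\geq0$, with strict inequality over $a$.
\end{lem}

\begin{proof}
Choose oriented coordinates near $a$ in which $a$ runs along the $x$-axis in the positive direction and $R=\{x\leq0\}$. By rescaling, we may assume $u=-x$. Let $\eta_a=g(x)\kappa(y)\,dy$, where $g$ and $\kappa$ are nonnegative bump functions that are positive along $a$, and $xg'(x)\leq0$. Then
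$$Q_u(\eta_a)=(g-xg')\,\kappa\;dx\wedge dy.$$
A strand that is crossed from left to right has $dy>0$ near $a$.
\end{proof}

\begin{lem}\label{realize}
Suppose $R$ represents an odd weight on a flow graph $G$, and call the components of $S^2\setminus(G\cup\partial R)$ regions. By crossing edges only from left to right, one can reach $\partial R$ from any region inside $R$, and one can reach any region outside $R$ from $\partial R$. If the graph and its weight come from an odd diagram $D$, then $(D,R)$ has a realization with $\gamma^*\beta>0$.
\end{lem}

\begin{proof}
Suppose that $\partial R$ cannot be reached from some region inside $R$. The regions that can be reached from it form a right-closed set of faces in the interior of $R$. An outermost boundary cycle $c$ of this set has its right-hand disk inside $R$. Then $L_c\cap R$ is an annulus, so $\phi(c)=-1$, which is impossible. The statement about regions outside $R$ follows by turning over.

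It follows that every point of $D$ lies on a compatible escape arc. For a point inside $R$, we pass through it from left to right and then take a shortest route through the regions to $\partial R$. At a crossing, we pass from the left corner to the right corner. Points outside $R$ are symmetric, and for a point on $\partial R$ a short arc suffices.

By compactness, a finite sum $\beta_0$ of the forms $\eta_a$ has $\gamma^*\beta_0>0$ and $Q_u(\beta_0)\geq0$. We add a small multiple of any form with $Q_u>0$, and take $z$ to be $C^1$-small.
\end{proof}

Next, we construct representing disks. Let $G$ be a connected flow graph, so that its faces are open disks. Subdivide every edge into $t$ edges, and let $V$ be the resulting set of vertices. Let $H$ be the bipartite plane graph with a node at each point of $V$, a node in each face, and an edge through each corner. For a spanning tree $\tau$ of $H$, let $R_\tau$ be a thin regular neighborhood of $\tau$, chosen so that it does not depend on $\tau$ near $G$. Put $h_\tau(f)=\deg_\tau(f)-1$ for each face $f$. We extend all functions on faces additively to unions of faces. Since $L_c\cap R_\tau$ retracts to $L_c\cap\tau$, we have
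\begin{equation}\label{euler}
\chi(L_c\cap R_\tau)=|V\cap L_c|-h_\tau(L_c),\qquad\qquad h_\tau(S^2)=|V|-1.
\end{equation}
The vectors $h_\tau$ are the hypertrees of \cite{KM}, and their description by inequalities goes back to \cite{Po}. We include the arguments that we need.

\begin{lem}\label{exist}
For all sufficiently large $t$, a given odd weight $\phi$ on a connected flow graph is represented by some $R_\tau$.
\end{lem}

\begin{proof}
Let $m(f)$ be the number of vertices in $V$ whose left corner lies in $f$, and let $\ell(f)$ be the number of subdivided edges with $f$ on their left. Then $m(L_c)$ and $\ell(L_c)$ count the vertices and edges of the disk $L_c$. If we define
$$k(f)=\tfrac12\big(\phi(\partial f)+m(f)-\ell(f)+1\big),$$
then $k(L_c)=(\phi(c)+1)/2$ and $k(S^2)=1$. The simple directed cycles generate $H_1(G)$, so the disks $L_c$ and $S^2$ generate the free abelian group on the faces. Hence $k$ is integer valued and independent of $t$. By (\ref{euler}), $R_\tau$ represents $\phi$ exactly when $h_\tau$ is equal to
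$$h=m-k.$$

We claim that $h(f)\geq0$ when $t$ is large. If $f$ is on the left of some edge, this holds because $m(f)\geq t-1$. Otherwise $\{f\}$ is right-closed, so $f$ is the complement of some $L_c$, and $k(f)=1-k(L_c)\leq0$.

We also claim that $h(A)\leq|V\cap\overline A|-1$ for every nonempty set of faces $A$ with $\overline A$ connected. We have
$$|V\cap\overline A|-h(A)=\big(|V\cap\overline A|-m(A)\big)+k(A),$$
and the term in parentheses is nonnegative. If $A$ is not left-closed, this term is at least $t-1$, which is enough. If $A$ is left-closed, with boundary cycles $c_1,\dots,c_j$, then $A=\sum_iL_{c_i}-(j-1)S^2$, and so $k(A)\geq j-(j-1)=1$.

Rado's theorem \cite{Ra} states that a finite family of subsets of a matroid has an independent transversal if the union of any $j$ of its members has rank at least $j$. Apply it to the cycle matroid of the subdivided graph, taking $h(f)$ copies of the set of edges of $\partial f$ for each face $f$. Our inequality, applied to each connected component of a union of closed faces, is the required hypothesis. Since $h(S^2)=|V|-1$, we obtain a spanning tree on $V$ in which $h(f)$ edges are assigned to each face $f$.

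Now take the faces one at a time. Deleting the edges assigned to $f$ breaks the tree into $h(f)+1$ pieces, each containing a vertex of $\partial f$. Join the node $f$ to each piece through one corner. The final result is a spanning tree $\tau$ of $H$ with $h_\tau=h$.
\end{proof}

\begin{lem}\label{independent}
If $D$ is a connected odd diagram, then $T(D,R)$ is the same for all disks $R$ that represent its weight.
\end{lem}

\begin{proof}
The proof has three steps.

\emph{Changing one face.} Suppose two representing disks $R$ and $R'$ agree outside a compact subset of an open face $f$, and that $\partial R'$ meets $f$. Take a realization $(u,\beta,z)$ for $R$, and choose a function $u'$ for $R'$ which agrees with $u$ outside a compact set $K\subset f$. Every point of $K$ lies on an escape arc for $R'$ inside $f$. By Lemma \ref{arcs}, we can add a form compactly supported in $f$ to $\beta$, and obtain a realization $(u',\beta',z)$ for $R'$. The two contact structures agree over a disk containing $S^2\setminus f$, and hence on a $3$-ball containing the link. By (E1), we have $T(D,R)=T(D,R')$.

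\emph{Comparing trees.} Suppose $h_\tau=h_{\tau'}=h$. A \emph{swap} changes a spanning tree to another by replacing one edge with a different edge at the same face node. By the first step, swaps do not change $T(D,R_\tau)$. We show that $\tau$ and $\tau'$ are joined by swaps, by induction on the number of edges in $\tau\cup\tau'$.

Let $e$ be an edge of $\tau$ which is not in $\tau'$, and let $f$ be its face node. Let $X$ be the set of nodes in the component of $\tau\setminus e$ containing $f$. The degrees of the face nodes in $X$ add up to $|X|$. They have the same degrees in $\tau'$, which has no cycles, so some edge of $\tau'$ joins a face node $g\in X$ to a node outside $X$. Add this edge to $\tau$, and delete the other edge at $g$ from the resulting cycle. If $g=f$, we have deleted $e$, and $\tau\cup\tau'$ is smaller. Otherwise $X$ is smaller and $\tau\cup\tau'$ is no larger, so we can repeat until $e$ is deleted.

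\emph{Reducing to trees.} It remains to show that for any representing disk $R$ and all large $t$, there is a tree with $h_\tau=h$ and $T(D,R)=T(D,R_\tau)$. Take a realization with $\gamma^*\beta>0$, fix an area form $\Omega$, and define a vector field $Z$ by $\iota_Z\Omega=\beta$. Then $Z$ crosses $D$ from left to right, and it crosses $\partial R$ outwards. The points that never leave $R$ form a compact invariant set $W$ in the interior of $R$. There we have
$$\mathcal L_Z(\Omega/u)=Q_u(\beta)/u^2>0,$$
so $W$ has measure zero. The same reasoning applies outside $R$. Thus the orbits through $\partial R$ form a dense open set $U$, which the flow identifies with $\partial R\times\R$. After moving the contact pair by a small isotopy, we may assume that the vertices of $G$ lie in $U$.

For a smooth function $\psi$ on $\partial R$, let $R_\psi$ be the union of $W$ with the part of $U$ on or below the graph of $\psi$. It is the image of $R$ under an isotopy that is compactly supported in $U$ and preserves each orbit. Transporting $(u,\beta)$ by this isotopy preserves the condition $\gamma^*\beta>0$, so $T(D,R_\psi)=T(D,R)$. If $\psi\leq\psi'$, then pushing backwards along orbits is a deformation retraction of $L_c\cap R_{\psi'}$ onto $L_c\cap R_\psi$. So every $R_\psi$ in general position still represents $\phi$.

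Pick a point of $U$ on each edge, so that these points lie on distinct orbits which contain no vertex. Choose $\psi$ in general position so that its graph passes through these points and lies above all of the vertices. Near each chosen point, the edge is also the graph of a function, so we can add any even number of intersections by making $\psi$ oscillate. For any large $t$, we may therefore assume that $R$ contains the vertices and that $\partial R$ meets each edge exactly $2t$ times.

Now $R\cap G$ is a neighborhood of $V$ in $G$, and it cuts $R$ into disks. Thus $R$ is a regular neighborhood of a tree whose nodes are $V$ and these disks, possibly with several nodes in one face. Formula (\ref{euler}) holds for this tree if we sum $\deg-1$ over the nodes in each face, so this sum is $h(f)$. Deleting the nodes in $f$ leaves $h(f)+1$ pieces, each containing a vertex of $\partial f$, and we can rejoin them with a single node. The new disk represents $\phi$, and by the first step it gives the same link. Doing this in every face yields $R_\tau$.
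\end{proof}

We can now define $T(D)$. If $D$ is connected, it is $T(D,R)$ for any representing disk. In general, it is the split union of the links given by the connected components. If a disk $R$ represents the weight of a disconnected diagram, then we still have $T(D,R)=T(D)$. This follows by induction from (E2), because a curve that separates the diagram gives two disjoint balls in $S^2\times\R$.

\begin{lem}\label{invariance}
If two odd diagrams $D$ and $D'$ differ by a weighted move, then $T(D)=T(D')$.
\end{lem}

\begin{proof}
Moves of type 0 do not change the weight. For the other moves, suppose $D'$ has at least as many crossings as $D$. After discarding the components that miss the move, $D'$ is connected. By turning over, we may assume that in types 1 and 3 the monogon or bigon lies on the left of its boundary. The move passes through a curve $\gamma_0$ with a cusp, a tangency, or a triple point at a single point $p$. We first find a disk $R$ which contains the move in its interior and represents the weights of both diagrams.

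For types 1 and 2, the image of $\gamma_0$ is a connected flow graph $G_0$ with a vertex at $p$. It inherits an odd weight, since each of its simple directed cycles comes from one in $D'$. Take $R=R_\tau$ from Lemma \ref{exist}, and perform the move very close to $p$. The loop of a kink has $\phi=1$ and $\chi(L_c\cap R)=1$. Any other simple directed cycle of $D$ or $D'$ passes through the disk of the move at most once, since the region between two adjacent parallel passages would lie on both sides of it. It therefore differs from a simple directed cycle of $G_0$, of the same weight, by an isotopy inside $R$. So $R$ represents both weights.

For type 3, take $R_\tau$ representing the weight of $D'$, and let $f$ be the bigon. Its boundary has weight $1$, so the forest $\tau\cap\overline f$ is connected. Hence a regular neighborhood $R$ of $\tau\cup\overline f$ is a disk. Since $f$ occupies the left corner at both of its crossings, $\overline f$ is either contained in $L_c$ or disjoint from it, for each $c$. Thus $R$ also represents the weight of $D'$.

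Now perform the move inside $R$, and let $c$ be a simple directed cycle of $D$. If it uses at most one strand of the move, it is isotopic inside $R$ to a simple directed cycle of $D'$ with the same weight. If it uses both, it becomes the sum of $\partial f$ and two disjoint simple directed cycles $c_1$ and $c_2$. We have $L_{c_1}\cup L_{c_2}=S^2$, while $L_{c_1}\cap L_{c_2}$ is $L_c$ with one band attached inside $R$. Therefore $\chi(L_c\cap R)=\chi(L_{c_1}\cap R)+\chi(L_{c_2}\cap R)$, and
$$2\chi(L_c\cap R)-1=\phi(c_1)+\phi(c_2)+1=\phi(c).$$
So $R$ represents the weight of $D$ as well.

In every case, each point of $\gamma_0$ other than $p$ lies on a compatible escape arc that avoids $p$. For types 1 and 2, this follows from Lemma \ref{realize} applied to $G_0$. For type 3, the regions of $\gamma_0$ are those of $D'$ other than the bigon, and a path crossing edges from left to right cannot enter the bigon.

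Choose a height function $z$ with the correct ordering at every multiple point of $\gamma_0$, and with $dz>0$ near $\gamma_0^{-1}(p)$. Since $u(p)>0$, the form $(u\circ\gamma_0)\,dz$ is positive on an open neighborhood of $\gamma_0^{-1}(p)$. A finite sum $\beta_0$ of forms $\eta_a$ has $\gamma_0^*\beta_0\geq0$, with strict inequality outside this neighborhood. After scaling down $z$ and adding to $\beta_0$ a small form with $Q_u>0$, we have a contact pair for which $(\gamma_0,z)$ is an embedded transverse link.

Small perturbations of $\gamma_0$ near $p$ now give realizations of $(D,R)$ and $(D',R)$, both transversely isotopic to this link. For the cusp, we use the family $s\mapsto(s^2,s^3-\epsilon s)$. When $\epsilon>0$ it has a counterclockwise loop, and the later branch is on top because $dz>0$, so the crossing is positive as required.
\end{proof}

Our last lemma is a weighted form of Vogel's braiding algorithm \cite{Vo}.

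\begin{lem}\label{braid}
Every odd diagram is equivalent on $S^2$ to the closure of a classical braid, weighted by winding number.
\end{lem}

\begin{proof}
Choose $\theta:G\to\R/\Z$ as in the proof of Proposition \ref{dictionary}. Suppose two points $x\neq y$ have the same generic value of $\theta$, and that some face lies on the left at both of them, or on the right at both of them. We claim that we can perform a move of type 3 along an arc from $x$ to $y$ in this face.

Represent the weight by beads labeled $1$ at all points of the level set containing $x$ and $y$. Perform the move with the bead $x$ on the bigon, and the bead $y$ either just before or just after the disk of the move. The homology of the new graph is generated by the old cycles, the bigon, and at most one further cycle, which passes once from one strand to the other. The old cycles and the bigon have the correct parity. The two positions of $y$ give weights that differ by one on the further cycle, so one of them makes $\phi\equiv\omega_D$. Every simple directed cycle then has odd weight, and this weight is nonnegative because all labels are positive. This proves the claim.

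We first make the diagram connected. Choose two edges from different components that border a common face. If the face is on the same side of both, we shift $\theta$ on one component and use the claim. Otherwise we use a second Reidemeister move of type 2. This preserves oddness, because a simple directed cycle passes through its disk at most once and so cannot switch components.

Now apply the claim as long as possible. If $x$ and $y$ lie on the same Seifert circle, the number of Seifert circles increases by two. This number is bounded by the sum of the labels, which does not change. If they lie on different circles, we have Vogel's move, which preserves the number of circles and decreases the number of pairs of circles that are not homologous in the annulus between them \cite{Vo}. So the process stops.

At that point, as we go around any face, $\theta$ passes each generic value at most once in each direction. Hence either $\theta$ maps the boundary of the face homeomorphically to $\R/\Z$, or it has exactly one local maximum and one local minimum there. Each crossing supplies exactly one local maximum. If there are $N$ crossings, then $N$ of the $N+2$ faces are of the second kind, and two are of the first kind. Extend $\theta$ over the faces of the second kind with arcs as level sets, and radially over the other two faces with their centers removed. We get a fibration of the twice-punctured sphere over the circle, of degree $\pm1$ around each puncture. Thus $\theta$ is a longitude function, and the diagram is a closed braid whose weight is its winding number.
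\end{proof}

\begin{proof}[Proof of Theorem \ref{reid}.]
Part (2) holds by definition. For part (1), draw the closed braid counterclockwise around the north pole, inside the upper hemisphere $R$. Each simple directed cycle winds once and has $L_c\subset R$, so $R$ represents the weight. Take the contact pair $u=x_3$, $\beta=x_1dx_2-x_2dx_1$. Over the interior of $R$, a radial change of coordinates turns its contact structure into the kernel of $dz+r^2d\varphi$ on $\R^3$. So $T(D,R)$ is the usual transverse closure.

One direction of part (3) is Lemma \ref{invariance}. For the other, suppose $T(D)=T(D')$. By Lemmas \ref{invariance} and \ref{braid}, we may assume that both diagrams are closed braids. By part (1) and the transverse Markov theorem, these braids are related by braid relations, conjugations, and positive stabilizations and their inverses. Each of these is a sequence of weighted moves on $S^2$.
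\end{proof}

\end{document}
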